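\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Z}{Z}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title[GRR/DRR detection in order $p^aq$]{Detecting Graphical and Digraphical Regular Representations in groups of order $p^aq$}
\author{Claude}
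\date{Autonomous unpublished manuscript}
\keywords{Cayley graph, Cayley digraph, GRR, DRR, Frobenius group}

\begin{abstract}
A group $R$ is DRR-detecting if $\Cay(R,S)$ is a regular representation whenever $S$ has trivial stabiliser in $\Aut(R)$, and GRR-detecting if this holds for inverse-closed $S$. Morris and Verret classified such groups of squarefree order, and in particular of order $pq$. We extend their classification to every order $p^aq>4000$, with no hypothesis on the Sylow $p$-subgroup. The answer is an explicit list, and for order $p^2q$ it involves an arithmetic condition on the two primes.
\end{abstract}

\maketitle

\section{Introduction and background}

Groups and digraphs are finite throughout. For a subset $S$ of a group $R$, the \emph{Cayley digraph} $\Cay(R,S)$ has vertex set $R$ and arcs $(g,sg)$ with $s\in S$. It is a \emph{Cayley graph} when $S=S^{-1}$. Its automorphisms include the right translations and the elements of $\Aut(R)_S$, the stabiliser of $S$ in $\Aut(R)$. If it has no automorphisms besides the right translations, it is a \emph{digraphical regular representation} (DRR), or a \emph{graphical regular representation} (GRR) in the case of a graph.

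\begin{definition}
A \emph{witness} on $R$ is a Cayley digraph $\Cay(R,S)$ that is not a DRR although $\Aut(R)_S=1$. The group $R$ is \emph{DRR-detecting} if it has no witness, and \emph{GRR-detecting} if it has no witness that is a graph.
\end{definition}

Godsil~\cite{Godsil1} showed that a $p$-group with no quotient $\C_p\wr\C_p$ is DRR-detecting. D.~Morris, J.~Morris and Verret~\cite{MMV} introduced the terminology and proved that nilpotent DRR-detecting groups have prime power order. Morris and Verret~\cite{MV} then settled both questions for groups of squarefree order. The most delicate part of their theorem concerns order $pq$. Our aim is to replace $pq$ by $p^aq$. To state the result we need a definition.

\begin{definition}
Let $p$ and $q\geq5$ be primes with $p\equiv-1\pmod q$, and put $\tau(\alpha,\beta)=(\alpha-\beta)/(1-\alpha\beta)$. The pair $(p,q)$ is \emph{resonant} if there are $\alpha,\beta\in\FF_{p^2}^*$ of order $q$, with $\beta\neq\alpha^{\pm1}$, and an integer $j$ coprime to $q$ such that
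\[\tau(\alpha^j,\beta^j)=-\tau(\alpha,\beta).\]
\end{definition}

\begin{theorem}\label{main}
Let $R$ be a group of order $p^aq>4000$, where $p$ and $q$ are distinct primes and $a\geq2$.
\begin{enumerate}
\item $R$ is DRR-detecting (and so GRR-detecting) if it is a Frobenius group $P\rtimes\C_q$ with $P$ abelian and one of the following holds:
\begin{enumerate}
\item $\C_q$ acts on $P$ by power automorphisms;
\item $q=3$, $p\equiv2\pmod3$, and $P\cong\C_{p^k}^2$ or $P\cong\C_p^4$;
\item $q=5$, $p\equiv\pm2\pmod5$ and $P\cong\C_p^4$; or
\item $q\geq5$, $p\equiv-1\pmod q$, $P\cong\C_p^2$ and $(p,q)$ is not resonant.
\end{enumerate}
\item $R$ is GRR-detecting but not DRR-detecting if:
\begin{enumerate}
\item $R$ is abelian or generalised dicyclic;
\item $R$ is $\Q_8\times\C_q$, $\C_4\times\D_{2q}$ or $\Q_8\times\D_{2q}$;
\item $R$ is $\C_q\rtimes\C_8$, where the kernel of the action is $\C_4$; or
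\item $R$ is $\C_q\rtimes\Q_{2^a}$, where $a\geq4$ and the kernel of the action is $\Q_{2^{a-1}}$.
\end{enumerate}
\item In every other case, $R$ is not GRR-detecting (and so not DRR-detecting).
\end{enumerate}
\end{theorem}

(Here $\C_n$, $\D_n$ and $\Q_n$ are cyclic, dihedral and generalised quaternion of order $n$.) The case $a=1$ is in~\cite{MV}. We do not decide the finitely many groups of order at most $4000$.

The condition in (1d) is a real restriction. For $j=3$ the defining equation reads $(\alpha+\alpha^{-1})(\beta+\beta^{-1})=-2$. Since $25$ and $31$ are traces of elements of order $19$ in $\FF_{37^2}$, the pair $(37,19)$ is resonant. For $j=2$ it reads $(1+\alpha)(1+\beta)=0$, from which it follows that $(p,5)$ and $(p,7)$ are never resonant.

Section~\ref{sec:wreath} adapts the generalised wreath products used in~\cite{MV} to subgroups that may have no GRR. In Section~\ref{sec:generic} we prove part (3). Generalised wreath products are not enough for this, and the main new tool is a more flexible construction of witnesses from functions with values in an abelian normal subgroup. In Section~\ref{sec:exc} we prove parts (1) and (2), following the strategy of~\cite{MV} of studying a minimal overgroup of $R$.

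\section{Generalised wreath products}\label{sec:wreath}

Let $1<K\trianglelefteq H<R$. We call $\Cay(R,S)$ a \emph{generalised wreath product with respect to $K$ and $H$} if $S\setminus H$ is a union of $(K,K)$-double cosets. In that case, for $k\in K$, multiplying every element of $H$ on the right by $k$ and fixing all other vertices is an automorphism, so $\Cay(R,S)$ is not a DRR~\cite[Section~2]{MV}.

A nonabelian group $X$ is \emph{generalised dicyclic over $A$} if $A$ is an abelian subgroup of index $2$, and the elements outside $A$ have order $4$ and invert $A$. A \emph{sign automorphism} of a group sends each element $x$ to $x$ or $x^{-1}$. An involution is a \emph{common square} of $X$ if it is the square of every element outside some proper subgroup. The following facts are standard.

\begin{lemma}\label{sign}
If $\sigma\neq1$ is a sign automorphism of $X$, then either $X$ is abelian and $\sigma$ is inversion, or $X$ is generalised dicyclic over the fixed subgroup of $\sigma$. If $z$ is a common square of $X$, then it is the only one, $X$ is generalised dicyclic or $\C_4\times\C_2^n$, and some nontrivial sign automorphism centralises $X/\langle z\rangle$.
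\end{lemma}
\begin{proof}
Let $A$ be the fixed subgroup of $\sigma$, or a maximal subgroup outside which all squares equal $z$. Computing $\sigma(xb)$, or $(xb)^2$, for $x\notin A$ and $b\in A$ shows that $x$ inverts $A$. If $A$ has exponent greater than $2$, this forces $X$ to be generalised dicyclic over $A$. Otherwise $\sigma$ is inversion, or $X\cong\C_4\times\C_2^n$, respectively. In the second situation, multiplication of $X\setminus A$ by $z$ is a sign automorphism, and $z$ is unique because it has at least $|X|/2$ square roots.
\end{proof}

Call an inverse-closed set $S\subseteq X$ \emph{tight} if every automorphism of $\Cay(X,S)$ fixing $1$ sends each $x$ to $x$ or $x^{-1}$. Connection sets of GRRs are tight. The complement of a tight set is tight, so a tight set can be chosen to generate $X$. The first part of the next theorem is due to Hetzel and Godsil, see~\cite{Godsil}. The second is read off from the Cayley indices found by Imrich and Watkins~\cite{IW} and Morris and Tymburski~\cite[Table~1 and Section~4]{MT}.

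\begin{theorem}\label{GRR}
\begin{enumerate}
\item A group with no GRR is abelian, generalised dicyclic, a $2$-group of order at most $32$, or one of $\D_6$, $\D_{10}$, $\Alt(4)$, $\Q_8\times\C_3$, the generalised dihedral group over $\C_3^2$, and the nonabelian group $3^{1+2}$ of order $27$ and exponent $3$.
\item A group has a tight set if it has order greater than $32$, or is cyclic, or is abelian and is neither a $2$-group nor a $3$-group.
\end{enumerate}
\end{theorem}

We use Lemma~\ref{sign} and Theorem~\ref{GRR} freely. The last assertion of the next proposition is a version of the cocycle calculation in~\cite[Section~4]{MMV}.

\begin{proposition}\label{pair}
Let $R$ be GRR-detecting, let $K$ be a normal subgroup of prime order, and let $H$ be a maximal subgroup that has a tight set and contains every image of $K$ under $\Aut(R)$. If $|K|=2$, suppose that its generator is not a common square of any image of $H$. Let $T\subseteq R/K$ be inverse-closed. Then some nontrivial $\varphi\in\Aut(R)$ induces a sign automorphism of $H$ and preserves $T$.

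Moreover, $\varphi$ does not centralise both $H$ and $R/K$, provided that either $K$ is central and $H$ is not a normal subgroup of index $|K|$, or $H$ is normal and does not centralise $K$.
\end{proposition}
\begin{proof}
Let $S_H$ be tight in $H$ and let $S=S_H\cup\{g\notin H:Kg\in T\}$. This gives a generalised wreath product, so there is a nontrivial $\varphi\in\Aut(R)_S$. Suppose that $\varphi(H)\neq H$ and put $L=H\cap\varphi(H)$. Then $\Cay(H,S_H)$ is a generalised wreath product with respect to $\varphi(K)$ and $L$. For $1\neq k\in\varphi(K)$ it therefore has an automorphism that fixes $L$ pointwise and multiplies $H\setminus L$ by $k$. Tightness gives $hk=h^{-1}$ for all $h\in H\setminus L$. So $|K|=2$ and $k$ is a common square of $H$, which was excluded. Thus $\varphi$ preserves $H$ and $S_H$, and the first assertion follows.

If $\varphi$ centralises $H$ and $R/K$, put $f(g)=\varphi(g)g^{-1}\in K$. When $K$ is central, $f$ is a homomorphism whose kernel contains $H$. When $H$ is normal, $f$ takes values in $\Cent_K(H)$. Under either proviso $f$ is trivial, a contradiction.
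\end{proof}

One of the two provisos will hold in every application.

\section{Groups of order $p^aq$, generic case}\label{sec:generic}

For the rest of the paper, $|R|=p^aq>4000$ and $a\geq2$. In particular, $|R|/p>63$.

\subsection{The case when the Sylow $q$-subgroup is normal}

Two families need explicit witnesses. The automorphism in the first is of the kind found in the graphs of Praeger and Xu~\cite{PX}.

\begin{lemma}\label{two}
If $R$ is $\D_8\times\C_q$ or $3^{1+2}\times\C_q$, then $R$ is not GRR-detecting.
\end{lemma}
\begin{proof}
Let $\C_q=\langle v\rangle$. Write $\D_8=\langle b,c\rangle$ with $b$ and $c$ involutions, and let $S=\{b,vc,vcb\}^{\pm1}$. By considering orders, an element of $\Aut(R)_S$ fixes $b$, then $c$, and then $v$. Multiplying $\D_8$ on the left by $cbc$ and $v\D_8$ on the left by $b$, while fixing all other vertices, is an automorphism of $\Cay(R,S)$. So this graph is a witness.

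Write $3^{1+2}=\langle b,c\rangle$, let $K$ be its centre, and let
\[S=\{b,c,bc\}^{\pm1}\cup K\{vb,vc,vc^{-1}\}^{\pm1}.\]
This gives a generalised wreath product. If $\varphi\in\Aut(R)_S$, then $\varphi(v)=v^\epsilon$ with $\epsilon=\pm1$, so $\varphi(b)=b^\epsilon$ and $\varphi(c)=c^{\pm1}$. Now $\varphi(bc)\in S$ forces $\varphi(c)=c^\epsilon$ and $\epsilon=1$.
\end{proof}

\begin{theorem}\label{normalq}
If $R$ is GRR-detecting and has a normal Sylow $q$-subgroup, then $R$ appears in Theorem~\ref{main}(2).
\end{theorem}
\begin{proof}
Assume that $R$ is neither abelian nor generalised dicyclic. Write $R=V\rtimes X$ with $|V|=q$, and let $N=\Cent_X(V)$, so that $X/N$ is cyclic.

Suppose first that $|X:N|>2$ and that $X$ has a maximal subgroup $X_0\neq N$. Choose $g\in X\setminus X_0$ generating $X$ modulo $N$, and apply Proposition~\ref{pair} with $K=V$, $H=VX_0$ and $T=\{Vg^{\pm1}\}$. As $H$ is nonabelian, $\varphi$ centralises $V$, and hence $R/VN$. Since $g^2\notin N$, we get $\varphi(g)\in Vg$. So $\varphi$ is nontrivial on $H$, and $H$ is generalised dicyclic over $V(X_0\cap N)$. Then $|X:N|=4$ and $g^2\in X_0\setminus N$, so $\varphi$ moves $Vg^2$, a contradiction.

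Next suppose that $p$ is odd. By the previous paragraph, $X$ is cyclic or $X=N$. In the latter case $X$ has a GRR, by Lemma~\ref{two}. Apply Proposition~\ref{pair} with $K$ central of order $p$, $H=X$ and $T$ tight. If $X$ is cyclic, then $R/K$ is nonabelian of odd order, so $\varphi$ centralises $X/K$ and inverts $X$. If $X=N$, then $\varphi$ induces a nontrivial sign automorphism of $V\times X/K$ centralising $X/K$. Both are impossible. Hence $p=2$ and $|X:N|\leq2$.

\medskip\noindent\textbf{Claim:} Let $K=\langle k\rangle\leq\Z(R)$ have order $2$. There are a sign automorphism $\sigma$ of $X$ and $\epsilon=\pm1$, not both trivial, such that $\sigma(n)\in Kn^\epsilon$ for all $n\in N$, and $\epsilon=1$ if $N\neq X$.

\medskip
This is clear if $k$ is a common square of $X$, so assume that it is not. If $|X|>32$, apply Proposition~\ref{pair} with $H=X$ and $T$ tight, and let $\sigma$ and $\epsilon$ be the actions of $\varphi$ on $X$ and $V$.

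If $|X|\leq32$, then $q>125$. Identify $V$ with $\ZZ_q$. Partition $X$ into at most $16$ sets $Kx_j\cup Kx_j^{-1}$, with $x_1=k$, and with $x_2\notin N$ if $N\neq X$. Let $E_j=\{\pm1,\dots,\pm j\}$ if $x_j\in N$ and $x_j^2\in K$, and let $E_j=\{1,\dots,2j-1,2j+1\}$ otherwise. The set
\[S=\bigcup_j\bigl(\{x_j\}\cup E_jKx_j\bigr)^{\pm1}\]
gives a generalised wreath product with respect to $K$ and $X$, so it is preserved by some $\varphi\neq1$. For $y\in Kx_j^{\pm1}$, the set $S\cap Vy$ has $2j+1$ elements if $y=x_j^{\pm1}$, and $2j$ otherwise. So $\varphi$ induces a sign automorphism $\sigma$ of $R/V\cong X$. Since $S\cap V=\{\pm1\}$, it acts on $V$ as some $\epsilon=\pm1$. If $x_j\in N$ and $x_j^2\notin K$, then $E_j\neq-E_j$, so $\sigma(x_j)=x_j^\epsilon$. If $N\neq X$, then $S\cap Vx_2=\{0,1,2,3,5\}x_2$, which forces $\varphi$ to centralise $R/N$; thus $\epsilon=1$ and $\sigma\neq1$. This proves the claim.

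\medskip
We also note that
\begin{equation}\label{four}
\parbox{0.85\textwidth}{if $X_0\neq N$ is maximal in $X$ and $VX_0$ has a GRR, then every $g\in X\setminus X_0$ has order $4$.}
\end{equation}
Indeed, Proposition~\ref{pair} with $K=V$ gives an automorphism that fixes $g^2$ and sends $Vg$ to $Vg^{-1}\neq Vg$.

\medskip\noindent\textbf{Case 1: $N=X$.} Suppose that $X/K$ is elementary abelian for some $K$ as in the claim. If a maximal subgroup $X_0$ were nonabelian, then by~\eqref{four} all elements outside it would have square $k$ and would invert it, which is absurd. So $X$ is minimal nonabelian, hence $2$-generated, hence of order $8$.

Otherwise, the claim shows that $X$ is generalised dicyclic and that each central involution is its common square or generates $X'$. The number of central involutions is odd, so there is only one, and $X$ is generalised quaternion. Again $|X|=8$, by~\eqref{four}. In both situations, Lemma~\ref{two} leaves only $X\cong\Q_8$.

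\medskip\noindent\textbf{Case 2: $|X:N|=2$.} For each $K$, some nontrivial sign automorphism of $X$ centralises $N/K$. Suppose that $X$ is abelian. Then $X$ is not elementary abelian, and the squares of elements of $N$ lie in every such $K$. If $N$ were elementary abelian, $R$ would be generalised dicyclic. So $N\cong\C_4$, and $X$ is $\C_8$ or $\C_4\times\C_2$.

Suppose that $X$ is generalised dicyclic, with common square $z$. If $K\neq\langle z\rangle$, then $\sigma$ centralises $N$ and $R$ is generalised dicyclic. All involutions of $X$ are central, so $z$ is the only involution in $N$. If $N$ were cyclic, $R$ would again be generalised dicyclic. So $N$ is generalised quaternion, and either $X\cong\Q_{2^a}$ or $X=N\times\C_2$. In the latter case $N\cong\Q_8$, by~\eqref{four}.
\end{proof}

\subsection{The case when the Sylow $q$-subgroup is not normal}

Throughout this subsection, $R$ is GRR-detecting, $P$ is a Sylow $p$-subgroup and $\langle x\rangle$ is a non-normal Sylow $q$-subgroup. Since $R$ is soluble, its Fitting subgroup $O$ is a $p$-group on which $x$ acts nontrivially, and $O\langle x\rangle\trianglelefteq R$. In particular $q<|P|$, so $|P|>63$.

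\begin{proposition}\label{centre}
The group $R$ has trivial centre and has no normal subgroup of index $p$. In particular, $P\trianglelefteq R$.
\end{proposition}
\begin{proof}
Suppose that $K=\langle k\rangle$ is central of order $p$. The Sylow $q$-subgroup of $R/K$ is not normal, so $R/K$ has a GRR. Let $T$ be its connection set. By Proposition~\ref{pair} with $H=P$, either $k$ is a common square of $P$, or some nontrivial sign automorphism of $P$ centralises $P/K$. In either case $p=2$ and $k$ is the common square of $P$. So $R$ has just one central involution.

If $P$ is not normal, then its conjugates generate $R$, so every normal subgroup centralised by $P$ is central. Thus $P$ is not abelian, and so is generalised dicyclic. Its involutions lie in $\Z(P)$, so the involutions of $O$ are central in $R$. Now $O$ has a unique involution and an automorphism of order $q$. Hence $O\cong\Q_8$ and $|R|\leq48$, a contradiction.

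If $P$ is normal, let $H$ be a maximal subgroup containing $\N_R(\langle x\rangle)$. It is not normal, and it has no common square, because its Sylow $2$-subgroup is proper and normal. Proposition~\ref{pair} shows that $H$ has no tight set. Hence $H\cong\Q_8\times\C_3$ and $|R|=96$, a contradiction. We conclude that $\Z(R)=1$.

Suppose that $H$ is normal of index $p$. The group $R/H$ acts on the $p$-group $\Z(H)$ without nontrivial fixed points, so $\Z(H)=1$, and then $\Cent_R(H)=1$. Let $S$ be the connection set of a GRR on $H$. An element of $\Aut(R)_S$ centralises $H=\langle S\rangle$, and is therefore trivial. So the disconnected graph $\Cay(R,S)$ is a witness, a contradiction. Finally, $R/O\langle x\rangle$ is a $p$-group, so it is trivial.
\end{proof}

Thus $x$ has no nontrivial fixed points on $\Z(P)$ or on $P/P'$, and no normal subgroup of $R$ is generalised dicyclic. We write abelian normal sections additively, with the action $g\cdot b=gbg^{-1}$. Let $d$ be the order of $p$ modulo $q$ and let $\FF=\FF_{p^d}$. Fix a minimal normal subgroup $U$ of $R$. We identify $U$ with $\FF$ so that $x$ acts as multiplication by an element $\lambda$ of order $q$.

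Here is our main construction. Let $A$ and $P_0$ be normal subgroups of $R$ with $A\leq\Z(P_0)$, and let $h\colon R\to A$ be constant on the cosets of $P_0$. For $s\in R$, put
\[W_s=\langle h(sg)-s\cdot h(g):g\in R\rangle\leq A.\]
This subgroup depends only on $P_0s$, and is zero for $s\in P_0$. The permutation $g\mapsto h(g)g$ sends an arc labelled $s$ to an arc with label in $W_ss$. It is not a right translation if some $W_s$ is nonzero. Hence
\begin{equation}\label{flex}
\parbox{0.85\textwidth}{if some $W_s$ is nonzero, and $W_ss\subseteq S$ for all $s\in S$, then $\Cay(R,S\cup S^{-1})$ is not a GRR.}
\end{equation}
A \emph{cocycle} is a map $f\colon R\to A$ with $f(gg')=f(g)+g\cdot f(g')$. Every automorphism of $R$ that normalises $A$ and centralises $R/A$ has the form $g\mapsto f(g)g$ for a cocycle $f$.

An abelian $p$-group of order at least $7$ and exponent greater than $2$ has an \emph{asymmetric triple}, that is, a $3$-subset preserved by no nonidentity map $y\mapsto\pm y+c$. Take $\{0,b,b'\}$, where $b$ has maximal order, $b'\notin\{0,\pm b,2b\}$ and $2b'\neq b$.

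We first take $P_0=P$ and $A=U$. Then $h$ is a function $\ZZ_q\to\FF$, and we write
\[W_i=W_{x^i}=\langle h(i+j)-\lambda^ih(j):j\in\ZZ_q\rangle.\]
Call $b$ \emph{admissible} if $b-x^i\cdot b\in W_i$ for every $i$. The conditions for $i$ and $-i$ are equivalent.

\begin{lemma}\label{first}
Suppose that $q$ is odd, that $0\neq W_1\neq U$, and that $|P:W_1|\geq7$ if $p$ is odd. Then some nonzero $b\in U$ is admissible.
\end{lemma}
\begin{proof}
If $P$ is abelian of exponent greater than $2$, then so is $P/W_1$, since $W_1$ contains no nontrivial normal subgroup of $R$. In this case, let $D$ be the preimage of an asymmetric triple of $P/W_1$. Otherwise let $D=W_1$. Let $S$ consist of a tight set of $P$ together with $(Dx)^{\pm1}$ and the sets $(W_ix^i)^{\pm1}$ for $1<i<q/2$.

By~\eqref{flex}, there is a nontrivial $\varphi\in\Aut(R)_S$. It centralises or inverts $P$, so $\varphi(x)=cx$ with $c\in\Z(P)$. As $\varphi$ preserves $Dx$, it centralises $P$ and $c\in W_1$. So $\varphi$ is conjugation by $b=c/(1-\lambda)$, and $b$ is admissible.
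\end{proof}

\begin{proposition}\label{degree}
Either $d\leq2$, or $q=5$ and $d=4$.
\end{proposition}
\begin{proof}
Suppose not. Let $r=p$ if $d<q-1$, and $r=p^2$ if $d=q-1$. Then $n=[\FF:\FF_r]$ satisfies $3\leq n<q-1$. Traces, spans and linear maps in this proof are over $\FF_r$. We find $h$ contradicting Lemma~\ref{first}.

\medskip\noindent\textbf{Case 1: $n=3$.} Let $h(j)=\lambda^j(\lambda^{jr}-\lambda^{jr^2})$. With $u=\lambda^{i+j}-\lambda^j$, we have
\[(1-\lambda^{-i})\bigl(h(i+j)-\lambda^ih(j)\bigr)=u^{1+r}-u^{1+r^2}.\]
This has trace $0$, and it is nonzero when $u\notin\FF_r$. So $0\neq W_1\neq U$, and an admissible $b$ satisfies $\Tr((2-\lambda^i-\lambda^{-i})b)=0$ for all $i$. The element $\rho=\lambda+\lambda^{-1}$ has degree $3$. For $i=1,2,3$, the element $2-\lambda^i-\lambda^{-i}$ is $2-\rho$ times a monic polynomial of degree $i-1$ in $\rho$. These three elements form a basis, so $b=0$. Finally, $|P:W_1|\geq7$, since otherwise $P=U$, $r\leq5$ and $|R|\leq5^3\cdot31$.

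\medskip\noindent\textbf{Case 2: $n\geq4$.} As $n<q-1$, there is $\mu\in\FF$ of order $q$ that is not conjugate to $\lambda^{-1}$ over $\FF_r$. Let $m(X)=\sum_{l=0}^nm_lX^l$ be its minimal polynomial and put $c_j=\Tr(\mu^{-j})$. Then
\[\sum_{l=0}^nm_lc_{j-l}=0\qquad\text{and}\qquad\sum_{l=0}^{q-1}\lambda^lc_{j-l}=0.\]
For $\gamma\in\FF$, define $h(0)=0$ and $h(j+1)=\lambda h(j)+(1-\gamma)c_{j+1}+\gamma\lambda c_j$. For $i\geq1$ we get
\begin{equation}\label{sum}
h(i+j)-\lambda^ih(j)=(1-\gamma)c_{i+j}+\sum_{0<l<i}\lambda^lc_{i+j-l}+\gamma\lambda^ic_j.
\end{equation}
Taking $i=q$ shows that $h$ is defined on $\ZZ_q$. Choose a nonzero linear functional $\phi$ with $\phi(\lambda^l)=m_l$ for $0<l<n$. Since $\lambda^n\notin\FF_r$, the conditions $\phi(1-\gamma)=m_0$ and $\phi(\gamma\lambda^n)=m_n$ define an affine subspace $\Pi$ of dimension $n-2$. For $\gamma\in\Pi$, equation~\eqref{sum} gives $\phi(W_n)=0$.

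We claim that some $\gamma\in\Pi$ satisfies
\begin{equation}\label{good}
\gamma\lambda\notin\operatorname{span}(1-\gamma,\lambda,\gamma\lambda^2).
\end{equation}
If~\eqref{good} fails, then $\gamma=(t_1+t_2\lambda)/(t_1+\lambda-t_3\lambda^2)$ with $t_1,t_2,t_3\in\FF_r$. There are fewer than $r^3$ such values, as $t_1=t_2=0$ always gives $0$. This settles $n\geq5$.

If $n=4$, then $q>5$ divides $r^2+1$, so $r\geq4$. Write the direction of $\Pi$ as $\delta_0\operatorname{span}(1,\omega)$. It is not an $\FF_{r^2}$-subspace, since $\lambda^4\notin\FF_{r^2}$, so $\omega$ has degree $4$. The elements $(\omega+t)^{-1}$ with $t\in\FF_r$ therefore span $\FF$. Hence the direction of $\Pi$ contains a nonzero $\delta$ with $\lambda/\delta\notin\operatorname{span}(1,\lambda,\lambda^2)$. On a line in $\Pi$ with direction $\delta$, the determinant of $(1-\gamma,\gamma\lambda,\gamma\lambda^2,\lambda)$ is a polynomial of degree exactly $3$. It does not vanish at all $r$ points, and the claim follows.

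For this $\gamma$, the subgroup $W_1$ is nonzero and has index at least $r^2$ in $U$. If $b$ is admissible, then $(1-\lambda)b=\xi(1-\gamma)+\eta\gamma\lambda$ with $\xi,\eta\in\FF_r$, and
\[(1-\lambda^2)b=\xi(1-\gamma)+\xi\lambda+(\eta-\xi)\gamma\lambda+\eta\gamma\lambda^2\in W_2.\]
By~\eqref{sum} and~\eqref{good}, $\eta=\xi$. Then $0=\phi((1-\lambda^n)b)=\xi\,m(1)$, so $b=0$.
\end{proof}

When $d$ is even, write $\bar y=y^r$ for $y\in\FF$, where $r=p^{d/2}$. Note that $\bar\lambda=\lambda^{-1}$. The next lemma is a calculation in $\FF$ and does not assume that $R$ is GRR-detecting.

\begin{lemma}\label{lines}
Let $d=2$, let $\mu\in\FF$ have order $q$, let $c_0,c_1\in\FF$, and let
\[W_i=\{c_0(\mu^i-\lambda^i)e+c_1(\mu^{-i}-\lambda^i)\bar e:e\in\FF\},\]
with $W_1\neq0$. Write $\tau_i=\tau(\mu^i,\lambda^i)$. Then $0$ is the only admissible element if and only if $\mu\neq\lambda^{\pm1}$ and there are nonzero $i,j\in\ZZ_q$ with $\tau_j=-\tau_i$ and $c_1\bar c_1=\tau_i^2c_0\bar c_0$. In that case $|W_i|=p$.
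\end{lemma}
\begin{proof}
A nonzero map $e\mapsto\xi e+\eta\bar e$ is bijective unless $\xi\bar\xi=\eta\bar\eta$, when its image is the line $\{y:\eta\bar y=\bar\xi y\}$. So if $\mu=\lambda^{\pm1}$ or $c_0c_1=0$, then $W_i=\FF$ for all $i\neq0$. Otherwise, $(1-\lambda^i)^{-1}W_i$ is the image of such a map with $\bar\xi/\eta=\tau_i\bar c_0/c_1$, and $\tau_i\in\FF_p^*$. These images have zero intersection exactly when two of them are distinct lines.
\end{proof}

We now let $P/P_0$ be a chief factor of $R$.

\begin{lemma}\label{second}
Let $q$ be odd, let $P/P_0$ be a chief factor, and let $A$ be elementary abelian of order at most $p^4$. Suppose that some $W_s$ is nonzero, and that for some $s_1\in Px$ the index $|A:W_{s_1}|$ is at least $4$, and at least $7$ if $p$ is odd. Then there is a nonzero cocycle $f\colon R\to A$ with $f(s)\in W_s$ for all $s\in Px$.
\end{lemma}
\begin{proof}
We use Proposition~\ref{degree}. If $p=2$, then $q\leq5$ and $|P|\geq2^{10}$, so $|P_0|\geq64$ and $|P_0:A|>2$. If $p=3$, then $q=5$ and $|P_0|\geq81$. So in every case $P_0$ has a tight generating set $S_0$.

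Fix $s_2\in Px\setminus P_0s_1$. Choose $T\subseteq Px$ meeting each coset $As$ in one coset of $W_s$, with the following exceptions.
\begin{itemize}
\item In $As_1$, take three cosets of $W_{s_1}$, forming an asymmetric triple if $p$ is odd.
\item In $As_2$, take all cosets of $W_{s_2}$ but one if $p$ is odd, and none if $p=2$.
\item If some $y\in P_0$ has $y^2\notin A$, fix one such $y$ and take nothing in $Ays_1$.
\end{itemize}
By~\eqref{flex}, some nontrivial $\varphi\in\Aut(R)$ preserves $S_0\cup T\cup T^{-1}$. It centralises or inverts $P_0$, so it normalises $A$. It preserves $Px$, since $x$ acts nontrivially on $P_0\cap\Z(P)$.

The coset $As_1$ is the only one that meets $T$ in a nonempty set which is not a coset of a subgroup and, for odd $p$, has size less than $|A|/2$. So $\varphi$ preserves $As_1$, and it centralises $A$ by the choice of the triple. It then preserves $P_0s_1$, and therefore the other exceptional cosets. Hence it centralises $P_0/A$, and so centralises $R/A$, because $R=\langle P_0,s_1,s_2\rangle$.

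Write $\varphi(g)=f(g)g$. Then $\varphi$ translates $As$ by $f(s)$, so $f(s)\in W_s$, except possibly on $Ays_1$ and, for $p=2$, on $As_2$. If either exception is present, then $|P_0:A|>2$. Within one coset of $P_0$, the elements $s$ with $f(s)\in W_s$ form a coset of a subgroup, because $f$ is a homomorphism on $P_0$. So there are in fact no exceptions.
\end{proof}

Note that such a cocycle maps $P_0$ into $\bigcap_{s\in Px}W_s$.

\begin{theorem}\label{nonnormalq}
The group $R$ appears in Theorem~\ref{main}(1).
\end{theorem}
\begin{proof}
We first show that every chief factor $P/P_0$ is isomorphic to $U$ as a module. If not, then $U\leq P_0$, and $\C_q$ has more than one nontrivial irreducible $\FF_p$-module, so $p$ and $q$ are odd. Let $A=U$ and $H=P_0\langle x\rangle$. Fix $0\neq b\in U$, and let $h(g)=g\cdot b$ for $g\in H$ and $h(g)=0$ otherwise. Then $W_x=0$, so Lemma~\ref{second} gives a nonzero cocycle vanishing on $H$. It induces a nonzero module homomorphism $P/P_0\to U$, a contradiction. Since $U$ was arbitrary, all minimal normal subgroups are isomorphic as well.

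\medskip\noindent\textbf{Case 1: $d=1$.} Here $p$ is odd, and $x$ acts as the scalar $\lambda$ on $P/\Phi(P)$ and on $\Omega_1(\Z(P))$. If $P$ is abelian, then (1a) holds. Suppose it is not, and let $Y/\Z(P)=\Omega_1(\Z(P/\Z(P)))$. This group embeds in $\Hom(P/\Phi(P),\Omega_1(\Z(P)))$, so $x$ centralises it. Hence $x$ centralises some $u\in Y\setminus\Z(P)$, necessarily of order $p$.

Let $Z=[Y,P]$, a characteristic subgroup contained in $\Z(P)\cap\Phi(P)$. Then $Zu$ is central in $R/Z$. As $x$ fixes $Zu$, the group $P/Z$ is nonabelian. If it had order $27$, we would have $q=2$ and $|Z|\leq9$, and $R$ would be too small. So $P/Z$ has a GRR. Let $T\subseteq R/Z$ consist of its connection set and all elements outside the image of $P\cup\langle u\rangle x^{\pm1}$. An automorphism of $R/Z$ preserving $T$ centralises $P/Z$ and sends $Zx$ to $Zx^{\pm1}$, so it is trivial.

Let $G=\langle e\rangle\rtimes R$, where $e$ has order $p$, $P$ centralises $e$ and $xex^{-1}=e^\lambda$. The action of $G$ on the cosets of $\langle eu\rangle$ extends the regular action of $R$. The suborbit containing $g\in Px^i$ is $\{u^{-k\lambda^i}gu^k:k\in\FF_p\}$. It lies in $Zg$ if $g\in P$, and otherwise maps bijectively onto a coset of $\langle Zu\rangle$. So there is an inverse-closed union $S$ of suborbits that has image $T$ and meets each coset of $Z$ outside $P$ in at most two elements. Clearly $\Cay(R,S)$ is not a GRR.

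An element of $\Aut(R)_S$ centralises $R/Z$, and so has $p$-power order, as $Z\leq\Phi(R)$. It therefore fixes $S\setminus P$ pointwise. This set generates $R$, because its image contains more than half of the elements of $R/Z$ outside $P/Z$. Thus $\Cay(R,S)$ is a witness, a contradiction.

\medskip
In the remaining cases $d$ is even. Given $P_0$, we identify $P/P_0$ with $\FF$ and write the elements of $R/P_0$ as $yx^j$, so that $(tx)(yx^j)=(t+\lambda y)x^{j+1}$. Each time, $f$ denotes the cocycle provided by Lemma~\ref{second}, and we reach a contradiction by showing that $f=0$.

\medskip\noindent\textbf{Case 2: $d>1$ and $q\geq5$.} Here $r=4$ or $r\geq9$. Suppose that $P\neq U$. Choose $P_0\geq U$, and let $A=U$ and $h(yx^j)=\lambda^{2j}\bar y+\lambda^{-2j}$. With $\kappa=1-\lambda^3\neq0$, we find
\[W_{tx}=\{e\bar t+\kappa\bar e:e\in\FF\}.\]
For each of the $r+1$ solutions of $t\bar t=\kappa\bar\kappa$, this is the $\FF_r$-line $\{w:\kappa\bar w=tw\}$. So $f$ vanishes on $P_0$, and $f(tx)=ct+b$ for some $b,c\in\FF$. For each of these $t$,
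\[ct^3+bt^2-\kappa\bar bt-\kappa^2\bar\kappa\bar c=0.\]
Hence $b=c=0$, a contradiction. Thus $P=U$, and (1c) holds if $d=4$.

Let $d=2$ and suppose that $(p,q)$ is resonant, by means of $\alpha$ and $\beta$. Replacing $x$ by a power, assume $\lambda=\beta$. Take $h(j)=\alpha^j+c_1\alpha^{-j}$, where $c_1\bar c_1=\tau(\alpha,\beta)^2$. Lemmas~\ref{first} and~\ref{lines} now contradict each other. So (1d) holds.

\medskip\noindent\textbf{Case 3: $d=2$ and $q=3$.} Suppose first that $R$ has an elementary abelian normal subgroup $A>U$. We may assume that $A/U$ is a chief factor, and that $A\neq P$, since otherwise (1b) holds. There are three possibilities.

\emph{(i) $A\leq\Z(P)$.} Then $A=\FF^2$. Choose $P_0\geq A$ and let $h(yx^j)=\lambda^{2j}(\bar y,1)$. Then $W_{tx}=\FF(\bar t,\kappa)$, where $\kappa=1-\lambda^{-1}$. So $f$ vanishes on $P_0$, and $f(tx)=(c_1t+b_1,c_2t+b_2)$, with $\kappa(c_1t+b_1)=t^p(c_2t+b_2)$ for all $t\in\FF$. As $p+1<p^2$, all four coefficients vanish.

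In the other two possibilities, $A\nleq\Z(P)$ and we take $P_0=\Cent_P(A)$. Then $P/P_0$ is identified with $[\Hom(A/U,U),x]$, which has order $p^2$. This determines the action of $R$ on $A$.

\emph{(ii) $A=\FF_p\oplus\FF$, with $x\cdot(k,w)=(k,\lambda w)$ and $t\cdot(k,w)=(k,w+kt)$.} Let $h(yx^j)=(\Tr\lambda^{2j},\lambda^{2j}\bar y)$. Then
\[W_{tx}=\{(\Tr(e-\lambda e),\ e\bar t-\Tr(\lambda e)t):e\in\FF\}.\]
In particular $|A:W_x|=p^2$ and $W_{tx}\cap U=\FF_p(\lambda\bar t+t)$. The first coordinate of $f$ is a homomorphism $R\to\FF_p$, and so vanishes by Proposition~\ref{centre}. Hence $f$ vanishes on $P_0x$, and $f(tx)=(0,ct)$ for some $c$. Since $\lambda\bar t+t=0$ for some $t\neq0$, we get $c=0$.

\emph{(iii) $A=\FF^2$, with $x$ acting as $\lambda$ and $t\cdot(k,w)=(k,w+\bar t\bar k)$.} Let $h(yx^j)=(\lambda^{2j},0)$. Then
\[W_{tx}=\{((\lambda-1)e,-\bar t\bar e):e\in\FF\}.\]
So $f$ vanishes on $P_0$, and $f(tx)=((\lambda-1)e_t,-\bar t\bar e_t)$. Working modulo $U$ gives $e_t=e_0+ct$ for some $c$. Therefore
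\[f(t)=f(tx)-t\cdot f(x)=\bigl((\lambda-1)ct,\ -\bar c\bar t^{\,2}-\bar\lambda\bar e_0\bar t\bigr).\]
The identity $f(t+t')=f(t)+t\cdot f(t')$ gives $(\bar\lambda+1)\bar c=0$, so $c=0$. Comparing $f(x)+x\cdot f(t)$ with $f((\lambda t)x)$ then gives $e_0=0$.

\smallskip
We may now assume that there is no such $A$. Let $B$ be a maximal abelian normal subgroup of $R$. Then $\Omega_1(B)=U$, so $B\cong\C_{p^k}^2$ for some $k$. It remains to show that $P=B$. We repeatedly use the facts that a $2$-generated group of class at most $2$ has cyclic derived subgroup, and that no nontrivial $x$-invariant section of $B$ is cyclic.

Let $B_0=U$ if $p$ is odd, and $B_0=\Omega_2(B)$ if $p=2$. Suppose that $\Cent_P(B_0)>B$, and take $Y\leq\Cent_P(B_0)$ with $Y/B$ a chief factor. An automorphism of $B$ of order $p$ that centralises $B_0$ is congruent to $1$ modulo $p^{k-1}$. So $[B,Y]\leq U$. Since $|Y:B|\leq p^2$, the derived subgroup of $Y/U$ is cyclic, hence trivial. As $Y$ is nonabelian, $Y/U$ has rank at least $3$.

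Let $Y_1/U=\Omega_1(Y/U)$. If $p=2$, then $Y_1$ is $2$-generated modulo its central subgroup $B_0$, and so is abelian. Thus for every $p$, the $p$th power map is a homomorphism $Y_1\to U$, and its kernel is larger than $U$. A normal subgroup $A$ of $R$ inside this kernel, with $A/U$ a chief factor, is elementary abelian. This is a contradiction, so $\Cent_P(B_0)=B$.

For odd $p$ this says that $P=B$. Let $p=2$ and suppose that $P\neq B$. Then $P/B$ is identified with $[\Hom(B_0/U,U),x]$, of order $4$. So $x$ is a fixed-point-free automorphism of $P$ of order $3$, and $P$ has class $2$ by~\cite{Neumann}. Hence $P$ centralises all squares in $B$. It does not centralise $B_0$, so $k\leq2$ and $|R|\leq192$, a final contradiction.
\end{proof}

\section{Groups of order $p^aq$, exceptional cases}\label{sec:exc}

Abelian and generalised dicyclic groups of order $p^aq$ have a nontrivial sign automorphism, and so are GRR-detecting. We next dispose of the negative assertion in Theorem~\ref{main}(2).

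\begin{proposition}\label{notDRR}
No group in Theorem~\ref{main}(2) is DRR-detecting.
\end{proposition}
\begin{proof}
For nilpotent groups this is in~\cite{MMV}. Otherwise $R=V\rtimes X$, where $V=\langle v\rangle$ has order $q$, $X$ is a $2$-group and $N=\Cent_X(V)$ has index $2$. If $X=\langle y\rangle$ and $z$ is its involution, then $\{y,v,vz\}$ gives a generalised wreath product, and its elements are generators of distinct orders.

If $X$ is not cyclic, let $H=VX_0$ for a maximal subgroup $X_0\neq N$. Every group not of prime power order has a DRR~\cite{Babai}. Let $S$ be the union of the connection set of a DRR on $H$ and one coset of $V$ outside $H$. As in Proposition~\ref{pair}, an element of $\Aut(R)_S$ normalises $H$, so centralises $H$ and $R/V$, and so is trivial.
\end{proof}

For the remaining groups we suppose that $\Cay(R,S)$ is a witness and use the set-up of~\cite[Section~4]{MV}. Identify $R$ with its right regular representation, and choose $G\leq\Aut(\Cay(R,S))$ containing $R$ as a maximal subgroup. Since $\Aut(R)_S=1$, the subgroup $R$ is not normal. The stabiliser $G_1$ of the vertex $1$ is nontrivial and core-free.

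Write $g\sim g'$ if $G_1gG_1=G_1g'G_1$. Then $S$ is a union of $\sim$-classes of $R$. Since $G_1gG_1=gG_1^gG_1$,
\begin{equation}\label{block}
\parbox{0.85\textwidth}{if $F\trianglelefteq G$, $F_1=F\cap G_1$, $K=R\cap FG_1$ and $F_1^gF_1=F$, then $KgK\subseteq G_1gG_1$.}
\end{equation}

Let $M$ be the core of $R$ in $G$. Then $\overline G=G/M$ is primitive, with soluble point stabiliser $\overline R=R/M$ and a regular subgroup isomorphic to $G_1$. It is of affine, almost simple or product action type~\cite[Theorem~1.1]{LZ}. In the affine case, the socle is a faithful irreducible $\overline R$-module of order $|G_1|$, in some characteristic $\ell$, and $\overline R$ has no nontrivial normal $\ell$-subgroup. In the other cases, $\overline R$ meets the socle in a nontrivial subgroup that is self-normalising in the socle. We need two consequences of the tables of Liebeck, Praeger and Saxl~\cite[Theorem~1.1 and Tables~16.1--16.3]{LPS}.

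\begin{theorem}\label{LPS}
Let $J$ be the point stabiliser of an almost simple primitive group with socle $L$ that has a regular subgroup.
\begin{enumerate}
\item If $J\leq L$, and $J$ is a Frobenius group with abelian kernel of order $p^a$, $a\geq2$, and complement of prime order, then $J$ is a Borel subgroup of $L\cong\PSL(2,p^a)$.
\item Suppose that $J$ is a $2$-group, or is $\C_q\rtimes X$ with $q$ an odd prime and $X$ a $2$-group inducing at most two automorphisms on $\C_q$. Then $L\cong\PSL(2,r)$ with $r\equiv3\pmod4$, and $J\cap L\cong\D_{r+1}$.
\end{enumerate}
\end{theorem}

\subsection{The Frobenius groups}

\begin{theorem}\label{frob}
The groups in Theorem~\ref{main}(1) are DRR-detecting.
\end{theorem}
\begin{proof}
Write $R=P\rtimes\langle x\rangle$, and keep the notation $d$, $\FF$ and $\lambda$. We have $M\leq P$.

Suppose that $\overline G$ is not affine. By Burnside's transfer theorem, its socle does not meet $\overline R$ in an abelian subgroup of prime power order. So the socle contains $\overline R$, we have $M<P$, and $\overline G$ is simple. Then $G$ centralises $M$, since $P$ does, so $M=1$. By Theorem~\ref{LPS}, $q=(p^a-1)/\gcd(2,p-1)$ and $d=a$. None of our groups satisfies this. So $\overline G$ is affine.

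\medskip\noindent\textbf{Case 1: $M<P$.} Here $\ell\neq p$, and the socle centralises $M$. So $G=E\rtimes R$ with $E$ an elementary abelian $\ell$-group. As $G_1\neq E$, we have $\ell=q$, and we may assume that $R\cap EG_1=\langle x\rangle$. Let $E_1=E\cap G_1$, which has index $q$ in $E$, and let $H=\N_R(E_1)$. If $g\notin H$, then $g^x\sim g$ by~\eqref{block}. The group $H$ contains $x$, so it is generated by elements of order $q$ and centralises $E/E_1$. Choose $e\in E$ with $ex\in G_1$. For $g\in H$ we get $g\sim g^{ex}\sim g^x$. Thus conjugation by $x$ preserves $S$, a contradiction.

\medskip
From now on $M=P$, and $F=PG_1$ is normal in $G$. If $\ell\neq p$, then the kernel of the Frobenius group $\overline G$ acts faithfully and coprimely on $P$, which forces $\Cent_P(x)\neq1$. So $\ell=p$, and $x$ is fixed-point-free on $F$.

\medskip\noindent\textbf{Case 2: $F$ is abelian.} This always happens in (1a), where $x$ is central in $\Aut(P)$ and $F=[F,x]$. It also always happens in (1c) and (1d), where $P$ is a minimal normal subgroup. By Maschke's theorem, $F=P\times E$ with $E\trianglelefteq G$, and $G_1$ is the graph of a homomorphism $\theta\colon E\to P$ that does not commute with $x$.

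Let $W_i$ be the image of $\Delta_i=\theta x^i-x^i\theta$, so $W_i\neq0$ for $0\neq i\in\ZZ_q$. For $s\in Px^i$ we have $W_is\subseteq G_1sG_1$. So conjugation by an admissible element of $P$ preserves $S$, and it suffices to find a nonzero one.

In (1a), every $W_i$ with $i\neq0$ equals $\theta(E)$, which has order $p$, and any element of it will do. In (1b) there is only the condition for $i=1$, and $1-x$ is invertible. In (1d), write $\theta(e)=c_0e+c_1\bar e$ and apply Lemma~\ref{lines}.

In (1c) we may identify the modules $E$ and $P$, and we need $(1+x)W_1\cap W_2\neq0$. Every $\Delta_ix^j$ has trace $0$, so irreducibility shows that $\Delta_i$ does not have rank $1$. We are therefore done unless $\dim W_1=\dim W_2=2$. Now $\Delta_2=\Delta_1x+x\Delta_1$. If $W_1\cap xW_1=0$, then $\ker\Delta_2=\ker\Delta_1\cap x^{-1}\ker\Delta_1$ has dimension at most $1$, which is false. So $W_1+xW_1$ has dimension $3$. It contains the two planes $(1+x)W_1$ and $W_2$, which must then meet.

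\medskip\noindent\textbf{Case 3: $F$ is nonabelian.} We are in (1b), so $F$ has class $2$ by~\cite{Neumann}. The group $U=F'=[P,G_1]$ is a proper subgroup of $P$ of exponent $p$, so $|U|=p^2$.

We show that $B=UG_1$ is normal in $G$. Let $Y/U=\Omega_1(F/U)\cong\FF^2$. The commutator map on $Y/U$ satisfies $[\lambda u,\lambda v]=\lambda[u,v]$, so it is a multiple of $\overline{\det(u,v)}$. If it is nonzero, then the image of the abelian group $B$ is an $\FF$-line, and so is $x$-invariant. If it is zero, then $P\cong\C_{p^k}^2$ and $B=\Omega_1(Y)$. Either way, $B\trianglelefteq G$.

Write $B=E\oplus U=\FF\oplus\FF$, with $x$ acting as $\lambda$. Then $G_1$ is the graph of a map $e\mapsto c_0e+c_1\bar e$. With $P_0=\Cent_P(B)$, the group $P/P_0$ is identified with $[\Hom(E,U),x]$, which consists of the maps $e\mapsto c\bar e$. So the conjugates of $G_1$ are the $p^2$ graphs of the maps $e\mapsto c_0e+c\bar e$, and any two of them generate $B$.

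Hence $H=\N_R(G_1)$ complements $P/P_0$, and by~\eqref{block} the set $S\setminus H$ is a union of cosets of $U$. A module isomorphism $P/P_0\to U$ extends to a cocycle $f$ vanishing on $H$. Then $g\mapsto f(g)g$ is a nontrivial element of $\Aut(R)_S$, a contradiction.
\end{proof}

\subsection{The remaining five families}

Let $R=V\rtimes X$ be a group in (2b), (2c) or (2d) of Theorem~\ref{main}, with $|V|=q$ and $N=\Cent_X(V)$. Thus $(X,N)$ is one of
\[(\Q_8,\Q_8),\quad(\C_8,\C_4),\quad(\C_4\times\C_2,\C_4),\quad(\Q_8\times\C_2,\Q_8),\quad(\Q_{2^a},\Q_{2^{a-1}}).\]
Let $z$ be the unique involution of $N$. In the last family, let $\langle w\rangle$ be the cyclic subgroup of index $2$ in $X$. We assume that $S=S^{-1}$.

\begin{lemma}\label{nowreath}
If $\Cay(R,S)$ is a generalised wreath product, then $\Aut(R)_S\neq1$.
\end{lemma}
\begin{proof}
As $R$ is supersoluble, we may take $K$ of prime order. If $K$ is generated by a noncentral involution, then conjugation by it preserves $S$. Otherwise $K$ is $\langle z\rangle$ or $V$, and we may take $H$ maximal.

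Let $K=\langle z\rangle$. If $|R:H|=2$, multiply the elements outside $H$ by $z$. Otherwise we may assume $H=X$. In each family, $X$ has a nontrivial sign automorphism centralising $N/K$. Extend it by the identity on $V$. It preserves $S$, because $(vy)^{-1}=vy^{-1}$ for $v\in V$ and $y\in X\setminus N$.

Let $K=V$ and $H=VX_0$. If $X_0=N$, conjugate by a generator of $V$. If $X=N$, invert $V$ and conjugate $X$ by an element outside $X_0$. In the other cases, $X$ has a nontrivial sign automorphism centralising $X_0\cap N$, and we extend it by the identity on $V$.
\end{proof}

\begin{theorem}\label{five}
The group $R$ is GRR-detecting.
\end{theorem}
\begin{proof}
Let $\Cay(R,S)$ be a witness, with $G$ and $M$ as above. We first rule out the following situation:
\begin{equation}\label{odd}
\parbox{0.85\textwidth}{$N\neq X$, $z\in\Z(G)$, and for each $g\in R\setminus VN$, either $g\sim gz$ or $g\sim g'$ for some $g'\in G$ with $g'^2=z$.}
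\end{equation}
Here the second alternative gives $gz\sim g'^{-1}\sim g^{-1}$. So multiplying the elements outside $VN$ by $z$ would be a nontrivial element of $\Aut(R)_S$.

If $V\leq M$, then $G/\Cent_G(V)$ is abelian. As $R$ is maximal and not normal, it follows that $G=R\Cent_G(V)$, so $|G:\Cent_G(V)|=|X:N|$.

\medskip\noindent\textbf{Claim:} It is impossible that $X\cong\Q_{2^a}$ with $a\geq4$, $V\langle z\rangle\trianglelefteq G$ and $G/V\langle z\rangle\cong\PGL(2,r)$, where $r\equiv3\pmod4$ and $|G_1|=r(r-1)/2$.

\medskip
In that event, $G_1$ maps onto a Borel subgroup of $\PSL(2,r)$. By the Bruhat decomposition, the four double cosets of this subgroup in $\PGL(2,r)$ are represented by a Klein four-group. So each $g\in R\setminus VN$ is equivalent to some $g'$ that inverts $V$ and maps to an involution. The Sylow $2$-subgroups of $G/V$ are generalised quaternion, so $g'^2\in Vz$. As $g'^2$ commutes with $g'$, we get $g'^2=z$. Thus~\eqref{odd} holds, which proves the claim.

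\medskip\noindent\textbf{Case 1: $\overline G$ is not affine.} In the product action case, $\overline R$ meets the socle in a proper direct power, hence in a $2$-group. Being self-normalising, this is a Sylow subgroup of the socle, and so has rank at least $4$. No section of $X$ has such rank. So $\overline G$ is almost simple. By Theorem~\ref{LPS}, its socle is $L=\PSL(2,r)$, with $r\equiv3\pmod4$ and $\overline R\cap L\cong\D_{r+1}$. If $q$ divided $|\overline G:L|$, then $r+1$ would be a power of $2$ and $r$ would be prime, which is absurd. So $\overline G\leq\PGL(2,r)$ and $\overline R$ is dihedral.

If $V\leq M$, then $X\cong\Q_{2^a}$ with $a\geq4$, and $M$ is a cyclic subgroup of $V\langle w^2\rangle$. Here $\overline G=\PGL(2,r)$ and $\Cent_G(V)/M=L$. As $L$ is perfect, $\Cent_G(V)$ centralises $M$. In particular $N$ does, so $M=V\langle z\rangle$. This contradicts the claim.

If $V\nleq M$, then $1<M<N$ and $N/M$ is cyclic. It follows that $|N:M|=2$, $M$ is cyclic, $|\overline R|=4q$ and $\overline G=L$. So $M$ is central, which forces $|M|=2$, and $X$ is $\C_8$ or $\C_4\times\C_2$. But $G$ is $\C_2\times\PSL(2,r)$ or $\mathrm{SL}(2,r)$, whose Sylow $2$-subgroups are $\C_2^3$ and $\Q_8$.

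\medskip\noindent\textbf{Case 2: $\overline G$ is affine and $\ell$ is odd.} Here $MG_1\trianglelefteq G$. Suppose that $G_1$ does not centralise the normal subgroup $M\cap N$. Then $M\cap N\cong\Q_8$ and $\ell=3$. As $R$ is maximal and not normal, it is the preimage of a subgroup of order $2$ in $\Out(\Q_8)\cong\Sym(3)$. So $X\cong\Q_{16}$, $|G_1|=3$ and $G/V\langle z\rangle\cong\Aut(\Q_8)\cong\PGL(2,3)$, contrary to the claim.

Thus $G_1$ centralises $M\cap N$, as well as $M\cap V$ and $M/(M\cap VN)$. If $\ell\neq q$, then $G_1$ centralises $M$ and is normal in $G$, a contradiction. If $\ell=q$, then $V\leq M$, and $VG_1$ is a normal $q$-subgroup in which $G_1$ has index $q$. By~\eqref{block}, we have a generalised wreath product with respect to $V$ and $\N_R(G_1)$, contrary to Lemma~\ref{nowreath}.

\medskip
We are left with $\ell=2$, and then $M=N$. Let $O/N$ be the socle of $\overline G$ and let $E=[O,V]$. Then $E$ is normal in $G$ and centralises $N$. By coprime action, $O=EN$ and $E\cap N=E'\leq\langle z\rangle$. So $E$ is extraspecial or elementary abelian. The group $G_1\cap O$ embeds in $O/N$, so it is elementary abelian, and it has index at most $2$ in $G_1$.

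\medskip\noindent\textbf{Case 3: $E$ is extraspecial of order $2^{1+2m}$.} Here $|G_1|=2^{2m}$, $|G_1\cap E|\leq2^m$ and $q\leq2^m+1$. The image $J$ of $G_1$ in $G/E\cong R/\langle z\rangle$ has order at most $8$. So $m\leq3$ and $q\leq7$, whence $X\cong\Q_{2^a}$ with $a\geq10$. In the dihedral group $X/\langle z\rangle$, an element of order at most $4$ outside $N/\langle z\rangle$ is an involution. Hence $J$ is elementary abelian of order at most $4$, and $m\leq2$. If $m=2$, then $q=5$, so $E$ has minus type and $|G_1\cap E|\leq2$, which is too small.

So $q=3$, $E\cong\Q_8$, and $G_1$ is a regular Klein four-subgroup of $\overline G\cong\Sym(4)$. Thus $G_1\leq O$, and $G_1=\{e\theta(e):e\in E\}$ for an embedding $\theta\colon E\to N$. Choose $e$ of order $4$ with $\theta(e)\in\langle w\rangle$. Let $g\in R\setminus VN$ with $g^2\neq z$. Then $g\in V\langle w\rangle$, so
\[g\sim(e\theta(e))^{-1}\,g\,e^g\theta(e^g)=g\,\theta(e^{-1}e^g).\]
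As $g$ induces an outer automorphism of $E$ of order $2$, we have $e^g\neq e$. If $e^g=e^{-1}$, then the right side is $gz$. Otherwise it lies outside both $V\langle w\rangle$ and $VN$, and so has square $z$. Thus~\eqref{odd} holds, a contradiction.

\medskip\noindent\textbf{Case 4: $E$ is elementary abelian.} Now $G=E\rtimes R$. Let $K=R\cap EG_1$, and conjugate $X$ so that $K\leq X$. We have $K\cap N\leq\langle z\rangle$ and $|K|=|E:E\cap G_1|>1$. If $|K|=2$, then $H=\N_R(E\cap G_1)$ is a $2$-group containing $K$. All involutions of $X$ are central, so $K\trianglelefteq H$, and~\eqref{block} contradicts Lemma~\ref{nowreath}.

So $|K|=4$, $z\in K$ and $X=NK$. Let $F=E\times\langle z\rangle$ and $Y=F\cap G_1$. Write $G_1=Y\langle ey\rangle$ with $e\in E$ and $y\in K\setminus N$. Then $F=Y\times\langle e,z\rangle$, and the hyperplanes of $F$ containing $Y$ are
\[Y\langle z\rangle,\qquad Y_1=Y\langle e\rangle,\qquad Y_2=Y\langle ez\rangle.\]
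None of these equals $E$, which is the only $V$-invariant hyperplane. Since $X$ normalises $Y$, it follows that $Y^gY\langle z\rangle=F$ for all $g\in R\setminus X$. Moreover, $Y^gY=F$ unless $Y_i^g=Y_j$ for some $i$ and $j$.

Note that $(ey)^2=ee^yy^2\in Y$. If $y^2=1$, then $Y_1$ and $Y_2$ both have normaliser $X$ in $R$, so $Y_i^g=Y_j$ implies $g\in\N_R(X)=X$. We then have a generalised wreath product with respect to $\langle z\rangle$ and $X$, contrary to Lemma~\ref{nowreath}. Hence $y^2=z$, $ee^yz\in Y$, and $y$ interchanges $Y_1$ and $Y_2$.

Only the last three families contain such a $y$. In each of them, $X$ has an abelian subgroup $A$ of index $2$, inverted by $y$ and not containing $y$, outside which all elements have square $z$. Let $f\colon G\to\langle z\rangle$ be the homomorphism with kernel $EVA$, and put $\psi(g)=g^yf(g)$. This is an automorphism of $G$ that normalises $R$ and inverts $V$. It normalises $G_1$, since $\psi(ey)=(ee^yz)(ey)$. We finish by showing that $\psi(g)\sim g^{\pm1}$ for every $g\in R$, so that $\psi$ preserves $S$.

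We use $g\sim g^{ey}=g^y(e^ge)^y$. Also, if $g\in N$ or $g\notin VN$, then $f(g)=1$ or $g^2=z$, so $\psi(g)=(g^y)^{\pm1}$.
\begin{itemize}
\item If $g\in N$, then $e^ge=1$, so $g\sim g^y$, as required.
\item If $g\in X\setminus N$, then $e^g=e^y$, so $g\sim g^yz$. This element is $\psi(g)$ if $g\notin A$, while $\psi(g)=g^{-1}$ if $g\in A$.
\item If $g\notin X$ and $Y^gY=F$, then $\psi(g)\in KgK\subseteq G_1gG_1$.
\item Otherwise $g\notin X$, and some $g_0\in KgK$ normalises $Y_1$. As $Y^{g_0}Y\langle z\rangle=F$, either $g\sim g_0$ or $g\sim g_0z$. Since $\psi$ permutes the double cosets of $G_1$, we may assume that $g$ itself normalises $Y_1$. Then $g\notin VN$ and $e^ge\in Y_1=Y^gY$, so $g\sim g^y$.
\end{itemize}
This contradiction completes the proof.
\end{proof}

Part (1) of Theorem~\ref{main} is Theorem~\ref{frob}. Part (2) follows from the opening remark of this section, Proposition~\ref{notDRR} and Theorem~\ref{five}. Part (3) follows from Theorems~\ref{normalq} and~\ref{nonnormalq}.

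\begin{thebibliography}{99}

\bibitem{Babai} L.~Babai, Finite digraphs with given regular automorphism groups, \emph{Period. Math. Hungar.} \textbf{11} (1980), 257--270.

\bibitem{Godsil} C.~D.~Godsil, GRRs for nonsolvable groups, in \emph{Algebraic Methods in Graph Theory (Szeged, 1978)}, North-Holland, 1981, 221--239.

\bibitem{Godsil1} C.~D.~Godsil, On the full automorphism group of a graph, \emph{Combinatorica} \textbf{1} (1981), 243--256.

\bibitem{IW} W.~Imrich and M.~E.~Watkins, On automorphism groups of Cayley graphs, \emph{Period. Math. Hungar.} \textbf{7} (1976), 243--258.

\bibitem{LZ} C.~H.~Li and H.~Zhang, The finite primitive groups with soluble stabilizers, and the edge-primitive $s$-arc transitive graphs, \emph{Proc. London Math. Soc.} \textbf{103} (2011), 441--472.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, Regular subgroups of primitive permutation groups, \emph{Mem. Amer. Math. Soc.} \textbf{203} (2010), no.~952.

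\bibitem{MMV} D.~W.~Morris, J.~Morris and G.~Verret, Groups for which it is easy to detect graphical regular representations, \emph{Art Discrete Appl. Math.} \textbf{5} (2022); arXiv:2005.09798.

\bibitem{MT} J.~Morris and J.~Tymburski, Most rigid representations and Cayley index, \emph{Art Discrete Appl. Math.} \textbf{1} (2018); arXiv:1703.09299.

\bibitem{MV} J.~Morris and G.~Verret, Detecting graphical and digraphical regular representations in groups of squarefree order, \emph{Electron. J. Combin.} \textbf{32}(2) (2025), \#P2.38.

\bibitem{Neumann} B.~H.~Neumann, Groups with automorphisms that leave only the neutral element fixed, \emph{Arch. Math.} \textbf{7} (1956), 1--5.

\bibitem{PX} C.~E.~Praeger and M.-Y.~Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} \textbf{10} (1989), 91--102.

\end{thebibliography}
\end{document}
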